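\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem*{teono}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ass}[teo]{Assumption}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\XX}{\mathbb X}
\newcommand{\Ver}{\mathsf V}
\newcommand{\HH}{\mathrm H}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\TT}{\mathbf T}
\newcommand{\UU}{\mathbf U}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\tV}{\tilde V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
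\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Hida theory without ordinary locus: a short proof]{A short proof of the control theorem for unitary Shimura varieties without ordinary locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brasca and Rosso on cuspidal Hida families for unitary Shimura varieties at an unramified prime. It consists in factoring one Hecke correspondence, on the special fibre, through the Hasse invariant and through the Hodge--Tate map. Neither a reduced Hasse invariant nor the density of classical forms is needed, and the control theorem comes out integrally, with an explicit bound on the weight.
\end{abstract}

\maketitle

\section*{Introduction}

Hida discovered in \cite{Hid86} that ordinary cusp forms vary in families which are finite and free over an Iwasawa algebra, and in \cite{Hid02} he extended this to PEL Shimura varieties whose ordinary locus is not empty. For a unitary group this condition ties the signature to the decomposition of $p$, and it already fails for $\mr{GU}(2,1)$ at an inert prime. Brasca and Rosso \cite{BR21} removed it by working over the $\mu$-ordinary locus. Our purpose is to give a simpler proof of their main theorem.

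Their argument verifies Hida's axioms, and it relies on:
\begin{itemize}
\item a Hasse invariant with simple zeros, obtained by deformation theory, and a study of the Hecke operators along the largest non-$\mu$-ordinary Newton strata;
\item Hida's integrality theorem for the Hecke operators on the Igusa tower, the density of classical forms, and an auxiliary projector $e_{\mr{GL}}$;
\item the density of classical weights in a twisted weight space, obtained by $p$-adic Fourier theory.
\end{itemize}

We use none of these. Our starting point is an elementary remark: if $a\colon E\to E'$ and $b\colon E'\to E$ are maps such that $ba$ and $ab$ are the Hecke operators of $E$ and $E'$, then $a$ is an isomorphism on ordinary parts. On the special fibre, and in every cohomological degree, we find such a $b$ in two situations:
\begin{itemize}
\item when $a$ is multiplication by the Hasse invariant, because the normalised determinant of the universal isogeny vanishes off the $\mu$-ordinary locus;
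\item when $a$ is the Hodge--Tate map, or the passage from one level of the Igusa tower to the next, because a regular diagonal matrix contracts the big Bruhat cell.
\end{itemize}
Thus the Shimura variety, its $\mu$-ordinary locus and the Igusa tower have the same ordinary cuspidal cohomology in a given weight. It is finite because the first is proper, and it lives in degree $0$ because the second is affine in the minimal compactification. The theorem follows by d\'evissage and Nakayama's lemma.

To state it, let $\tV$ be the module of $p$-divisible cusp forms on the Igusa tower of \cite{BR21}, and let $\tL$ be the completed group algebra of the torus which acts on it. Let $\Lambda$ be the twisted Iwasawa algebra of \emph{loc.\ cit.}, and $\Lambda^\circ$ its factor at the trivial character.

\begin{teono}
Let $G$ be a group of unitary similitudes and $p$ a prime as in Assumption~\ref{ass}.
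\begin{enumerate}
\item The ordinary projector $e_G$ exists on $\tV$, hence on $V^{\mr{cusp}}=\tV\otimes_{\tL}\Lambda$. The Pontryagin dual $\mc M$ of $e_G\tV$ is finite projective over $\tL$, and $V^{\mr{cusp},*,\ord}=\mc M\otimes_{\tL}\Lambda$ is finite free over $\Lambda^\circ$.
\item The module of Hida families $\mc S=\Hom_\Lambda(V^{\mr{cusp},*,\ord},\Lambda)$ is finite projective over $\Lambda$.
\item For every algebraic weight $\kappa$, with prime ideal $\mc P_\kappa\subset\Lambda$, we have
\[
\mc S\otimes\Lambda/\mc P_\kappa\xrightarrow{\ \sim\ }\varprojlim_m\varinjlim_l V_{m,l}^{\mr{cusp},\ord}[\kappa].
\]
If $\kappa$ is very regular, $e_G\circ\HT$ gives an isomorphism
\[
\mr S_\kappa(\mc H,\OO_K)^{\ord}\xrightarrow{\ \sim\ }\mc S\otimes\Lambda/\mc P_\kappa .
\]
Both maps commute with the Hecke operators away from $p$ and with the $\UU_p$-operators, which act on a form of level prime to $p$ through its ordinary $p$-stabilisation.
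\end{enumerate}
\end{teono}

In \cite{BR21} the last isomorphism is stated after inverting $p$, and the entries of a very regular weight have to exceed an unspecified constant. Here one can take for this constant the dimension $n$ of the Hermitian space. One convention should be pointed out: we take the Pontryagin dual before extending scalars to $\Lambda$, whereas the notation of \cite{BR21} puts the two operations in the other order. Read literally, that order adds an assertion about the ring $\Lambda$ alone, which is proved neither there nor here; see Remark~\ref{rmk:dual}.

Several other works deal with an empty ordinary locus. Eischen and Mantovan \cite{EM21} study $p$-adic automorphic forms in this setting, Hernandez \cite{Her22} constructs eigenvarieties, and Zhang \cite{Zha21} develops Hida theory for Shimura varieties of Hodge type, again by means of reduced Hasse invariants. For a parabolic variant over the ordinary locus see \cite{Mar26}.

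The method closest to ours is that of Pilloni \cite{Pil20} and Boxer--Pilloni \cite{BP22,BP}, for modular curves and Siegel varieties. We take from them the idea of letting a normalised correspondence act on all of coherent cohomology and of comparing it there with the Hasse invariant. The trace map follows Fakhruddin--Pilloni \cite{FP23}, the Hasse invariant is that of Goldring--Nicole \cite{GN17}, and the contraction of the big cell goes back to Hida (see \cite{Hid02,Pil12}). Proposition~\ref{prop:key}, which we prove directly, is a form of Bijakowski's description of the $\mu$-ordinary locus by subgroups of maximal degree \cite{Bij16}.

Sections~\ref{sec:datum} and~\ref{sec:forms} recall the objects which appear in the theorem. In Section~\ref{sec:hecke} we construct the Hecke operators and the two factorisations, and in Section~\ref{sec:hida} we deduce the theorem. Split and inert primes are treated together throughout.

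\section{Shimura datum and $\mu$-ordinary locus}\label{sec:datum}

\subsection{PEL data}
Let $F$ be a CM field. We fix a polarised $\OO_F$-lattice $\mathbb V$ of rank $n$, with a nondegenerate alternating pairing such that $\langle ax,y\rangle=\langle x,\bar ay\rangle$, and we let $G$ be its group of $\OO_F$-linear similitudes. The signature is arbitrary.

\begin{ass}\label{ass}
The prime $p$ is odd and unramified in $F$, and the pairing is perfect on $\mathbb V\otimes\Z_p$.
\end{ass}

This is the setting of \cite[\S1.2]{BR21}, where $p$ is unramified in the maximal totally real subfield and the primes above it are split or inert in $F$.

The letter $\pp$ denotes a prime of $F$ above $p$, and $\OO_\pp$ the completion of $\OO_F$. Choose $q=p^\nu$ such that every $\OO_\pp$ embeds in $W=W(\mathbb F_q)$. The Frobenius $\sigma$ of $W$ permutes cyclically the set $I_\pp$ of embeddings $\tau\colon\OO_\pp\to W$. Let $K$ be a finite extension of $W[1/p]$, with uniformiser $\varpi$ and residue field $k$. A subscript $m$ on an $\OO_K$-scheme means reduction modulo $\varpi^m$.

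\subsection{Shimura varieties and compactifications}
Let $\mc H$ be a neat level prime to $p$ and $X$ the corresponding moduli scheme of abelian varieties. Let $Y=X^{\mr{tor}}$ be a smooth projective toroidal compactification, with boundary $D$ and semi-abelian scheme $\mc G$, and let $\pi\colon Y\to X^*$ be the map to the minimal compactification \cite{Lan13}. All these are defined over $W$, and we view them over $\OO_K$. We write $d$ for the relative dimension of $Y$ and $\Omega=\Omega^d_{Y/\OO_K}$.

The sheaf of invariant differentials of $\mc G$ splits as $\omega=\bigoplus_\tau\omega_\tau$. We put
\[
r_\tau=\operatorname{rk}\omega_\tau,\qquad m_\pp=\max_{\tau\in I_\pp}r_\tau,\qquad \mc L=\det\omega .
\]
Since $r_\tau+r_{\bar\tau}=n$, we have $m_\pp+m_{\bar\pp}\ge n$. Over a complete noetherian local ring of residue characteristic $p$, we denote by $\mc G^\circ$ the $p$-divisible group of the formal group of $\mc G$.

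\subsection{Dieudonn\'e theory}
By a \emph{Barsotti--Tate module} we mean a $p$-divisible group $H$ with an action of $\OO_\pp$ such that $\omega_{H,\tau}$ has rank $r_\tau$ for all $\tau\in I_\pp$. Heights are taken relative to $\OO_\pp$. Over an algebraically closed field of characteristic $p$, let $M=\bigoplus M_\tau$ be the contravariant Dieudonn\'e module of $H$. Modulo $p$, the Verschiebung $\Ver\colon M_{\sigma\tau}\to M_\tau$ has image $\omega_{H,\tau}\subset M_\tau/p$. We can therefore define
\[
\Ver_r=p^{-\max(r-r_\tau,0)}\wedge^r\Ver\colon\ \wedge^rM_{\sigma\tau}\longrightarrow\wedge^rM_\tau ,
\]
and view it as an operator on $\bigoplus_\tau\wedge^rM_\tau$.

For $j\ge1$ let $\XX_{\pp,j}$ be the generalised Lubin--Tate group over $\mathbb F_q$ whose Dieudonn\'e module has a basis $(x_{\tau,j})_{\tau\in I_\pp}$, with $\Ver x_{\sigma\tau,j}=x_{\tau,j}$ if $j\le r_\tau$ and $\Ver x_{\sigma\tau,j}=px_{\tau,j}$ otherwise. It lifts uniquely to $W$ with its $\OO_\pp$-action, and it is connected for $j\le m_\pp$ and \'etale for $j>m_\pp$. Its ring of $\OO_\pp$-linear endomorphisms is $\OO_\pp$, and two of these groups are either equal or of different slopes. We set
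\[
\XX=\prod_\pp\prod_{j\le m_\pp}\XX_{\pp,j}.
\]
The $x_{\tau,j}$ with $j\le r_\tau$ form the \emph{standard basis} of $\omega_\XX$.

A Barsotti--Tate module of height $n'$ over an algebraically closed field is \emph{$\mu$-ordinary} if it is isomorphic to $\prod_{j\le n'}\XX_{\pp,j}$. By \cite[Theorem~1.3.7]{Moo04}, it is enough that the two have the same Newton polygon.

\begin{lemma}\label{lem:newton}
Whether $\Ver_r$ is nilpotent modulo $p$ depends only on the isogeny class of $H$. Moreover $H$ is $\mu$-ordinary if and only if none of the $\Ver_{r_\tau}$ is nilpotent modulo $p$.
\end{lemma}

\begin{proof}
Let $\mu_1\le\mu_2\le\cdots$ be the slopes of $\Ver^{|I_\pp|}$ on any $M_\tau$. The least slope of $\Ver_r^{|I_\pp|}$ is
\[
\mu_1+\dots+\mu_r-\sum_{\tau\in I_\pp}\max(r-r_\tau,0).
\]
It is nonnegative, and it is zero exactly when $\Ver_r$ is not nilpotent modulo $p$. As a function of $r$, the last sum is the $\mu$-ordinary polygon, whose breaks are at the $r_\tau$. A convex polygon above it with the same end points is equal to it if and only if it passes through these breaks.
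\end{proof}

Let $Z\subset Y_1$ be the set of points at which some $\pp$-part of $\mc G^\circ$ is not $\mu$-ordinary.

\begin{prop}\label{prop:hasse}
There is a section $\Ha$ of $\mc L^{q-1}$ on $Y\otimes\Z/p$ whose zero set is $Z$. At a geometric point outside $Z$, any isomorphism $\XX\cong\mc G^\circ$ identifies $\Ha$ with the generator given by the standard basis.
\end{prop}

\begin{proof}
We follow \cite{GN17}. Let $H$ be a Barsotti--Tate module over a smooth $\mathbb F_q$-algebra, or over the completion of one at a closed point. Evaluate its Dieudonn\'e crystal on a flat lift of this ring with a lift of Frobenius. Modulo $p$ the image of $\Ver$ is the Frobenius twist of $\omega_H$, a direct summand, so $\Ver_r$ is defined as above. For $r=r_\tau$ the reduction of $\Ver_r^\nu$ maps $\wedge^rM_\tau$ into $(\det\omega_{H,\tau})^q$, and its restriction to $\det\omega_{H,\tau}$ is a section of $(\det\omega_{H,\tau})^{q-1}$. The value of this section at a geometric point depends only on the connected part of the fibre, and it is zero if and only if $\Ver_r$ is nilpotent modulo $p$ there. As the base is reduced, the section does not depend on the lifts.

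The product over all $\tau$ defines $\Ha$ on $X_{\mathbb F_q}$. Over the completed local ring at a boundary point, it agrees generically with the regular section attached to $\mc G^\circ$, so it extends to $Y_{\mathbb F_q}$. Lemma~\ref{lem:newton} gives its zero set, and the last assertion is read off from the basis $x_{\tau,j}$.
\end{proof}

We let $S$ be the open subscheme $Y\smallsetminus Z$ of $Y$. Thus $S_1$ is the $\mu$-ordinary locus.

\section{Modular forms and the Igusa tower}\label{sec:forms}

\subsection{Classical modular forms}\label{subsec:classical}
An algebraic weight is a family of integers $\kappa=(\kappa_{\tau,j})_{j\le r_\tau}$, seen as a character of the upper triangular subgroup of $\prod_\tau\mr{GL}_{r_\tau}$. It is dominant if $\kappa_{\tau,j}$ is nonincreasing in $j$. A \emph{frame} $v$ is a basis of each $\Lie(\mc G)_\tau$. For dominant $\kappa$, the vector bundle $\omega^\kappa$ is the sheaf of functions of a frame such that $f(vb)=\kappa(b)f(v)$ for upper triangular $b$. The cusp forms are $\mr S_\kappa(\mc H,R)=\HH^0(Y_R,\omega^\kappa(-D))$.

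Let $\kappa^0$ be the weight $\kappa^0_{\tau,j}=r_{\bar\tau}$. Throughout, we write $\lambda=\kappa-\kappa^0$ and we set $\lambda_{\tau,r_\tau+1}=0$.

\begin{defi}
We say that $\lambda$ is \emph{nonnegative} if $\lambda_{\tau,r}\ge\lambda_{\tau,r+1}$ for all $\tau$ and all $1\le r\le r_\tau$, and \emph{positive} if all these inequalities are strict. We say that $\kappa$ is \emph{very regular} if $\lambda$ is positive, that is, if $\kappa_{\tau,1}>\dots>\kappa_{\tau,r_\tau}>r_{\bar\tau}$.
\end{defi}

This includes the very regular weights of \cite[\S2.1]{BR21} when the constant there is at least $n$. We shall use three known facts.

\begin{enumerate}
\item[(a)] For nonnegative $\lambda$, multiplication of functions gives a surjection onto $\omega^\lambda$ from $\bigotimes_{\tau,r}(\wedge^r\omega_\tau)^{\otimes(\lambda_{\tau,r}-\lambda_{\tau,r+1})}$ \cite[II.14.20]{Jan03}.
\item[(b)] The Kodaira--Spencer map is an isomorphism from $\bigoplus_{\{\tau,\bar\tau\}}\omega_\tau\otimes\omega_{\bar\tau}$ to $\Omega^1_Y(\log D)$ \cite[Theorem~6.4.1.1]{Lan13}. Hence $\omega^\kappa(-D)=\Omega\otimes\omega^\lambda$.
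\item[(c)] The bundle $\mc L$ is the pull-back of an ample bundle on $X^*$ \cite[Theorem~7.2.4.1]{Lan13}, and $R^i\pi_*(\omega^\kappa(-D))=0$ for $i>0$ \cite[Theorem~3.9]{Lan16}.
\end{enumerate}
By (c) and Serre's theorem, $\Omega\otimes\omega^\lambda\otimes\mc L^j$ has no higher cohomology on $Y$ for large $j$. Therefore
\begin{equation}\label{eq:serre}
\HH^i(Y_1,\Omega\otimes\omega^\lambda\otimes\mc L^j)=0\qquad\text{for }i>0\text{ and }j\gg0.
\end{equation}

\subsection{The Igusa tower}\label{subsec:igusa}
Over $S_m$ the formal group of $\mc G$ has constant height, so it defines a $p$-divisible group $\mc G^\circ$, with all geometric fibres isomorphic to $\XX$. Over a smooth base such a group has a unique slope filtration, and the $\OO_F$-linear trivialisations $\gamma\colon\XX\cong\Gr\mc G^\circ$ form a profinite \'etale torsor $\Ig=(\Ig_{m,l})$ under $L=\operatorname{Aut}_{\OO_F}(\XX)$; see \cite[Corollary~2.1.5 and Proposition~2.1.9]{Moo04} and \cite[\S\S3--4]{Man05}. As in \cite{BR21}, the trivialisations need not respect the polarisation.

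The group $L$ consists of the block diagonal matrices in $\prod_\pp\mr{GL}_{m_\pp}(\OO_\pp)$ whose blocks end at the $r_\tau$. Let $T$, $N$ and $\overline N$ be its diagonal, upper unipotent and lower unipotent subgroups. By the rigidity of homomorphisms of $p$-divisible groups, an $\OO_F$-linear isogeny $\phi$ between two pull-backs of $\mc G^\circ$ to a noetherian scheme respects the filtrations. Given trivialisations on both sides, $\Gr\phi$ is a locally constant block diagonal matrix with entries in the $\OO_\pp$.

We consider the quasi-coherent sheaf on $S$
\[
\mc V=\varinjlim_m\varinjlim_l(\OO_{\Ig_{m,l}})^N,
\]
where the transition maps in $m$ are multiplication by $\varpi$. We put $\tV=\HH^0(S,\mc V(-D))$ and $V^{\mr{cusp}}_{m,l}=\HH^0(\Ig_{m,l},\OO(-D))^N$. These are discrete modules over $\tL=\OO_K\llbracket T\rrbracket$.

For a $\tL$-module $Q$ of finite length, let $\mc V_Q=\Hom_{\tL}(Q,\mc V)$. Pro-\'etale locally it is $\OO_S\otimes_{\OO_K}\Pi_Q$, where $\Pi_Q$ is the smooth induction from $TN$ to $L$ of the Pontryagin dual of $Q$. In particular $Q\mapsto\mc V_Q$ is exact.

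\subsection{The weight space}
An algebraic weight gives a character of $T$, namely
\[
\kappa(z)=\prod_\pp\prod_{\tau\in I_\pp}\prod_{j\le r_\tau}\tau(z_{\pp,j})^{\kappa_{\tau,j}}.
\]
Every character $T\to k^*$ is the reduction of a positive weight. Indeed, each $z_{\pp,j}$ occurs in this product, and the exponents can be changed by multiples of $q-1$.

The weight space of \cite{BR21} parametrises the characters whose derivative in $z_{\pp,j}$ is a combination of the $\tau$ with $j\le r_\tau$, and $\Lambda$ is its ring of functions bounded by one. Write $T=\Delta\times T^\circ$, with $T^\circ$ pro-$p$ and $\Delta$ of order prime to $p$, and put $\tL^\circ=\OO_K\llbracket T^\circ\rrbracket$. We only need to know that $\Lambda=\Lambda^\circ[\Delta]$ for a $\tL^\circ$-algebra $\Lambda^\circ$, and that each algebraic weight $\kappa\colon\tL\to\OO_K$ extends to $\Lambda$, with kernel $\mc P_\kappa$.

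\subsection{The Hodge--Tate map}
A trivialisation $\gamma$ carries the dual of the standard basis to a basis of $\Gr\Lie\mc G$. We say that a frame is \emph{adapted} to $\gamma$ if it lifts this basis. Two adapted frames differ by a block upper unipotent matrix. For a section $f$ of $\omega^\kappa$ we can thus define $\HT(f)(\gamma)=f(v)$, with $v$ adapted to $\gamma$. This is an $N$-invariant function of weight $\kappa$ on $\Ig$.

Let $\mc V_\lambda\subset\mc V$ be the subsheaf killed by $\varpi$ on which $T$ acts by $\lambda$. It is the union of the sheaves $\mc V_{\lambda,l}$ of such functions on $\Ig_{1,l}$, and on $S_1$ we have $\HT\colon\omega^\lambda\to\mc V_{\lambda,1}$. Moreover $\HT$ trivialises the line bundle $\omega^{\kappa^0}$ on $\Ig/N$. This gives an identification
\begin{equation}\label{eq:twist}
\Omega\otimes\mc V=\mc V(-D),
\end{equation}
under which the weight $\lambda$ on the left becomes the weight $\kappa$ on the right.

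\section{Hecke operators}\label{sec:hecke}

\subsection{Correspondences}
A \emph{type} $t$ is given by an integer $c$ and by integers $0\le e_{\pp,1}\le\dots\le e_{\pp,n}$ with $e_{\pp,j}+e_{\bar\pp,n+1-j}=c$. It is \emph{regular} if $e_{\pp,j}$ is strictly increasing in $j$; an example is $e_{\pp,j}=j-1$. We write $p^t$ for the diagonal matrices with entries $p^{e_{\pp,j}}$, truncated to the size required, and we put
\[
s_\pp(r)=e_{\pp,1}+\dots+e_{\pp,r},\qquad
\langle\lambda,t\rangle=\sum_{\pp,\tau,j}\lambda_{\tau,j}\,e_{\pp,j}=\sum_{\pp,\tau,r}(\lambda_{\tau,r}-\lambda_{\tau,r+1})\,s_\pp(r),
\]
where $\tau$ runs over $I_\pp$. We often omit $\pp$ from the notation.

An isogeny of type $t$ between points of $X_K$ is an $\OO_F$-linear isogeny $\phi\colon A\to A'$ which respects the level structures, multiplies the polarisations by $p^c$, and has elementary divisors $p^{e_{\pp,j}}$ on the $\pp$-adic Tate modules. Then $\wedge^r\phi$ is divisible by exactly $p^{s(r)}$ on these modules. An isogeny of type $t+t'$ is, in a unique way, an isogeny of type $t$ followed by one of type $t'$. For lattices this is a standard property of the Cartan decomposition of $\mr{GL}_n$ \cite[\S2]{Gro98}, and by uniqueness the intermediate lattice is self-dual up to a scalar.

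Isogenies of type $t$ are classified by a $K$-scheme $C_t$, with finite \'etale maps $p_1,p_2\colon C_t\to X_K$ given by $A$ and $A'$. A \emph{model} is a normal, flat and projective $\OO_K$-scheme $C$, containing $C_t$ as a dense open subscheme, such that $p_1$ and $p_2$ extend to maps $C\to Y$. The smallest one is the normalisation of $Y\times Y$ in $C_t$. Homomorphisms of semi-abelian schemes extend from a dense open subset of a normal noetherian base \cite[I.2.7]{FC90}. Applying this to $\phi$ and $p^c\phi^{-1}$ we get an isogeny $\phi\colon p_1^*\mc G\to p_2^*\mc G$ over $C$. In particular $p_1^{-1}(S)=p_2^{-1}(S)$.

\begin{lemma}\label{lem:trace}
For every model there is a morphism $\mr{tr}\colon Rp_{1*}p_2^*\Omega\to\Omega$ which, over $X_K$, is the pull-back of differential forms by $p_2$ followed by the trace of $p_1$.
\end{lemma}

\begin{proof}
Up to a shift by $d$, the complex $p_1^!\Omega$ is the relative dualising complex of $C$ \cite{Har66}. It sits in nonnegative degrees, and its cohomology in degree $0$ is the canonical sheaf $\Omega_C$, which is reflexive. The regular locus of $C$ is a local complete intersection over $\OO_K$, so on it there is a canonical map $\Omega^d_{C/\OO_K}\to\Omega_C$, which is the usual identification at smooth points \cite[\S6.4]{Liu02}. The resulting map $p_2^*\Omega\to\Omega_C$ is defined outside a subset of codimension at least two, hence everywhere. We let $\mr{tr}$ be the adjoint of $p_2^*\Omega\to\Omega_C\to p_1^!\Omega$.
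\end{proof}

Let $\mc E$ and $\mc E'$ be quasi-coherent sheaves, both on $Y$ or both on $S$, with no higher derived pull-backs under $p_1$ and $p_2$. As $C$ is flat over $\OO_K$, this holds for vector bundles, for flat sheaves on the special fibre, and for extensions and filtered unions of such sheaves. So it holds for all the sheaves of Section~\ref{sec:forms}. A map $a\colon p_2^*\mc E\to p_1^*\mc E'$ defines
\[
[a]\colon\HH^i(\Omega\otimes\mc E)\xrightarrow{p_2^*}\HH^i(p_2^*\Omega\otimes p_2^*\mc E)\xrightarrow{a}\HH^i(p_2^*\Omega\otimes p_1^*\mc E')\xrightarrow{\mr{tr}}\HH^i(\Omega\otimes\mc E'),
\]
where the last arrow uses the projection formula. This construction is functorial in $\mc E$ and $\mc E'$, and it is compatible with long exact sequences and with restriction from $Y$ to $S$.

\subsection{Hecke operators on the Shimura variety}
The following proposition is all that we need to know about isogenies outside the $\mu$-ordinary locus.

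\begin{prop}\label{prop:key}
Let $C$ be a model of $C_t$.
\begin{enumerate}
\item The map $\wedge^r\phi^*\colon p_2^*\wedge^r\omega_\tau\to p_1^*\wedge^r\omega_\tau$ is divisible by $p^{s(r)}$. Hence, for nonnegative $\lambda$, we have a map
\[
\phi_\lambda=p^{-\langle\lambda,t\rangle}\phi^*\colon p_2^*\omega^\lambda\to p_1^*\omega^\lambda .
\]
For $\lambda=(1,\dots,1)$ we denote it by $\delta\colon p_2^*\mc L\to p_1^*\mc L$.
\item If $t$ is regular, every point of $C_1$ where $\delta$ is invertible lies over $S$.
\end{enumerate}
\end{prop}

\begin{proof}
The scheme $C$ is normal, and its local rings at points of $C_1$ are dominated by discrete valuation rings of their fraction fields. So we may work over a complete discrete valuation ring, with algebraically closed residue field of characteristic $p$, whose generic point maps to $C_t$.

Fix $\pp$, and consider the isogeny induced by $\phi$ on the $\pp$-parts of the groups $\mc G^\circ$, say of height $n'$. Let $e'_1\le\dots\le e'_{n'}$ be the exponents of its elementary divisors on the Tate modules, and $s'(r)$ their partial sums. These Tate modules are direct summands of those of $A$ and $A'$, so $s'(r)\ge s(r)$. Divide successively by the flat closures of the $p^j$-torsion of the generic kernel. This factors the isogeny into isogenies $\alpha_j$, $j\ge1$, of Barsotti--Tate modules. The kernel of $\alpha_j$ is killed by $p$ and has $\OO_\pp$-length $n'-i_j$, where $i_j$ is the number of exponents $e'$ smaller than $j$. Note that
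\begin{equation}\label{eq:sum}
\sum_j\max(r-i_j,0)=s'(r).
\end{equation}

Let $\alpha\colon H\to H'$ be one of the $\alpha_j$, and put $i=i_j$ and $\beta=p\alpha^{-1}$. Let $M$ and $M'$ be the Dieudonn\'e modules of the special fibres. The map $\alpha^*\colon M'\to M$ commutes with $\Ver$, whose determinant on each component has the same valuation for $M$ and $M'$. Hence the length of $M_\tau/\alpha^*M'_\tau$ is independent of $\tau$, and so it is $n'-i$. Modulo $p$, on each component, $\alpha^*$ therefore has rank $i$ and $\beta^*$ has a kernel of dimension $i$. It follows that at most $i$ elementary divisors of $\beta^*$ on $\omega_{H,\tau}$ are non-units. Equivalently, all but at most $i$ elementary divisors of $\alpha^*$ on $\omega_{H',\tau}$ are equal to $p$. So $\wedge^r\alpha^*$ is divisible by $p^{\max(r-i,0)}$ on $\wedge^r\omega_{H',\tau}$. With \eqref{eq:sum} and fact (a) of \S\ref{subsec:classical}, this proves (1).

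Suppose now that $\delta$ is a unit. Then all these estimates are equalities for $r=r_\tau$. Thus $s'(r_\tau)=s(r_\tau)$, and on the special fibre each $\alpha^*$ has rank $\min(i,r_\tau)$ on $\omega_{H',\tau}$. Let $r$ be one of the $r_\tau$. By Lemma~\ref{lem:newton} it suffices to show that $\Ver_r$ is not nilpotent modulo $p$ for one of the groups in our chain. If $r=0$ or $r=n'$ it is bijective. Otherwise $s'\ge s$ and $s'(r)=s(r)$ give $e'_r\le e_r<e_{r+1}\le e'_{r+1}$, so we can choose $\alpha$ with $i=r$.

For each $\tau$, the image of $\wedge^r\alpha^*$ in $\wedge^rM_\tau/p$ is then a line $\ell_\tau$. Choose $y_1,\dots,y_r\in M'_\tau$ whose images under $\alpha^*$ are independent modulo $p$, the first $\min(r,r_\tau)$ of them lying in $\Ver M'_{\sigma\tau}$. Since $pM'\subset\Ver M'$, the element $y_1\wedge\dots\wedge y_r$ is in the image of $\Ver_r$. Hence $\Ver_r\circ\wedge^r\alpha^*=\wedge^r\alpha^*\circ\Ver_r$ is nonzero on $\wedge^rM'_{\sigma\tau}/p$. This means that $\Ver_r\ell_{\sigma\tau}=\ell_\tau$ for all $\tau$, so $\Ver_r$ is not nilpotent modulo $p$.
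\end{proof}

\begin{defi}
For nonnegative $\lambda$ we let $\TT_t=[\phi_\lambda]$. It acts on the cohomology of $\Omega\otimes\omega^\lambda=\omega^\kappa(-D)$ over $Y$, $Y_1$ and $S_1$.
\end{defi}

The Kodaira--Spencer map is $x\otimes y\mapsto\langle x,\nabla y\rangle$, and $\phi^*$ multiplies the pairing by $p^c$. So $\phi^*$ acts on $\omega^{\kappa^0}$ as $p^{cd}$ times the pull-back of $d$-forms. In characteristic zero we obtain the usual normalised double coset operator:
\begin{equation}\label{eq:T}
\TT_tf(A,v)=p^{-n_t-\langle\kappa,t\rangle}\sum_{\phi\text{ of type }t}f(A',\mr d\phi(v)),\qquad n_t=cd-\langle\kappa^0,t\rangle .
\end{equation}

\subsection{Hecke operators on the Igusa tower}
Let $C_\infty$ be the $p$-adic completion of $p_1^{-1}(S)$, and let $\gamma$ be a trivialisation of the source of $\phi$, locally on $C_\infty$. By the Iwasawa decomposition there is a trivialisation $\phi_*\gamma$ of the target for which the matrix of $\Gr\phi$ is upper triangular, with powers of $p$ on the diagonal. This diagonal and the class of $\phi_*\gamma$ modulo $N$ are well-defined continuous functions of $\gamma N$. We say that $\phi$ is \emph{transversal} to $\gamma$ if the diagonal is $p^t$.

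\begin{defi}
Let $u_t\colon p_2^*\mc V\to p_1^*\mc V$ be the $\tL$-linear map given by $u_tf(\gamma)=f(\phi_*\gamma)$ if $\phi$ is transversal to $\gamma$, and $u_tf(\gamma)=0$ otherwise. We let $\UU_t=[u_t]$. It acts on the groups $\HH^i(S,\Omega\otimes\mc V_Q)$ and, by \eqref{eq:twist}, on $\tV$.
\end{defi}

Let $R$ be the completed local ring of $X$ at a generic point of $S_1$, and $\overline R$ the valuation ring of a completed algebraic closure of its fraction field. We call the resulting $\overline R$-points $(A,\gamma)$ of $\Ig$ \emph{generic}. Up to isomorphism, there are only finitely many $\OO_F$-linear isogenies of given degree between a given $\mu$-ordinary group and other ones. So on the smallest model $p_1$ and $p_2$ are finite over $X\cap S$, and isogenies take generic points to generic points. At such points Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:U}
\UU_tf(A,\gamma)=p^{-n_t}\sum_{\phi\text{ transversal to }\gamma}f(A',\phi_*\gamma).
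\end{equation}
An element of $\tV$ is determined by its germs at the generic points of $S_1$, and these germs lift to characteristic zero. Hence \eqref{eq:U} determines $\UU_t$ on $\tV$, independently of the model, and it can be used to check identities.

At a generic point, $\gamma$ refines the slope filtration of $T_\pp A$ to a flag of direct summands $\mr{Fil}_r$ of rank $r\le m_\pp$. In these terms,
\begin{equation}\label{eq:plucker}
\phi\text{ is transversal to }\gamma\iff p^{-s(r)}(\wedge^r\phi)(\det\mr{Fil}_r)\not\equiv0\bmod p\ \text{ for all }\pp,\ r\le m_\pp,
\end{equation}
and then these lines are the determinants of the flag of $\phi_*\gamma$.

\begin{rmk}
The operators $\mathbb T_i$ of \cite[\S3.3]{BR21} correspond to the exponents $(0^i,1^{n-i})$ at a split prime, and to $(0^i,1^{n-2i},2^i)$ or $(0^{n/2},1^{n/2})$ at an inert one. For them $n_t$ is Hida's normalising exponent, and \eqref{eq:plucker} says that the kernel of $\phi$ is complementary to the flag. The trivialisation of the quotient, left implicit in \emph{loc.\ cit.}, is our $\phi_*\gamma$. The factor $p^{-\langle\kappa,t\rangle}$ in \eqref{eq:T} is the one imposed by compatibility with $\HT$.
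\end{rmk}

The Hecke operators away from $p$ are defined in the same way from isogenies of degree prime to $p$, which are transversal to every $\gamma$. By \eqref{eq:T} and \eqref{eq:U} they commute with $\HT$, $\TT_t$ and $\UU_t$.

\begin{lemma}\label{lem:mult}
We have $\UU_t\UU_{t'}=\UU_{t+t'}$ on $\tV$. For very regular $\kappa$, the operators $\TT_t$ commute on $\mr S_\kappa(\mc H,\OO_K)$, and $\TT_t\TT_{t'}\equiv\TT_{t+t'}\bmod p$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\phi'$ have types $t$ and $t'$, and let $t''$ be the type of $\phi'\phi$. Then $s''\ge s+s'$. Since $m_\pp+m_{\bar\pp}\ge n$, a type is determined by $c$ and the $s_\pp(r)$ with $r\le m_\pp$. By \eqref{eq:plucker}, $\phi$ and $\phi'$ are transversal to $\gamma$ and $\phi_*\gamma$ if and only if $\phi'\phi$ has type $t+t'$ and is transversal to $\gamma$. Unique factorisation now gives the first identity.

The spherical Hecke algebra is commutative. By \eqref{eq:T}, the difference $\TT_t\TT_{t'}-\TT_{t+t'}$ is an integral combination of the operators $p^{\langle\lambda,t''\rangle-\langle\lambda,t+t'\rangle}\TT_{t''}$ with $t''\ne t+t'$ as above. These exponents are positive because $\lambda$ is.
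\end{proof}

\subsection{Two comparisons}
We first diagonalise the universal isogeny.

\begin{lemma}\label{lem:diag}
On $C_\infty$ the map $\delta$ is locally a unit times a power of $p$. Where it is a unit there are, pro-\'etale locally, trivialisations $\gamma_0,\gamma_0'$ and adapted frames $v_0,v_0'$ in which $\Gr\phi$ and $\mr d\phi$ have matrix $p^t$. In particular $p_1^*\Ha=\delta^{q-1}p_2^*\Ha$ there.
\end{lemma}

\begin{proof}
Choose any trivialisations and adapted frames, and let $y$ be the matrix of $\Gr\phi$. The determinant of $\mr d\phi$ on $\Lie_\tau$ is the image under $\tau$ of the leading minor of $y$ of size $r_\tau$. As $y$ is locally constant, this proves the first assertion. If $\delta$ is a unit, each of these minors has valuation $s(r_\tau)$.

Consider then a point with values in a discrete valuation ring, as in Proposition~\ref{prop:key}. On $T_\pp A$ the matrix of $\phi$ is block upper triangular, and its diagonal begins with the blocks of $y$. Write it as $\left(\begin{smallmatrix}a&b\\0&a'\end{smallmatrix}\right)$ with $a$ of size $m_\pp$. Since $\det a$ divides all minors of this size, Cramer's rule shows that $a^{-1}b$ is integral. So the matrix is equivalent to $a\oplus a'$, and $a$ has the $m_\pp$ smallest elementary divisors. Repeating this inside $a$ with the smaller $r_\tau$, we find that $y\in Lp^tL$. We may thus assume that $y=p^t$.

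Now $\mr d\phi$ is block upper triangular on $\Lie_\tau$, with diagonal blocks given by $p^t$. For $j>i$, its minor with rows $1,\dots,i$ and columns $1,\dots,i-1,j$ is $p^{s(i-1)}$ times the entry $(i,j)$. By Proposition~\ref{prop:key}(1) this entry is divisible by $p^{e_i}$. So $\mr d\phi$ is $p^t$ times an integral block upper unipotent matrix, which we absorb into $v_0$. Finally, $\delta=1$ in these frames, and $\Ha=1$ in every adapted frame by Proposition~\ref{prop:hasse}.
\end{proof}

Here is the factorisation through the Hodge--Tate map.

\begin{prop}\label{prop:theta}
Let $t$ be regular and $\lambda$ positive. Over $p_1^{-1}(S_1)$:
\begin{enumerate}
\item the map $u_t$ sends $p_2^*\mc V_{\lambda,l+1}$ into $p_1^*\mc V_{\lambda,l}$ for all $l\ge1$;
\item there is $\theta\colon p_2^*\mc V_{\lambda,1}\to p_1^*\omega^\lambda$ such that $\theta\circ\HT=\phi_\lambda$ and $\HT\circ\theta=u_t$.
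\end{enumerate}
\end{prop}

\begin{proof}
Where $p$ divides $\delta$, both $\phi_\lambda$ and $u_t$ vanish, and we take $\theta=0$. Elsewhere we use Lemma~\ref{lem:diag}. As $t$ is regular, $\phi$ is transversal to $\gamma_0g$ if and only if the leading minors of $g\in L$ are units, that is, $g\in xzN$ with $x\in\overline N$ and $z\in T$. In this case
\[
u_tf(\gamma_0g)=\lambda(z)\,f(\gamma_0'\,p^txp^{-t}).
\]
Conjugation by $p^t$ multiplies each entry below the diagonal by a positive power of $p$, which proves (1).

Let $\xi$ be the section of $p_1^*\omega^\lambda$ whose value at $v_0g$ is the product of the leading $r\times r$ minors of the $g_\tau$, raised to the powers $\lambda_{\tau,r}-\lambda_{\tau,r+1}>0$. It is $\lambda(z)$ on the big cell and it vanishes off the big cell. For $f$ of level one we get $u_tf=f(\gamma_0')\HT(\xi)$. In the same way, for a section $f$ of $p_2^*\omega^\lambda$, and for $x$ lower unipotent and $z$ diagonal in $\prod\mr{GL}_{r_\tau}$,
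\[
\phi_\lambda f(v_0xz)=\lambda(z)\,f(v_0'\,p^txp^{-t})\equiv\lambda(z)f(v_0')\bmod p.
\]
The big cell is schematically dense, so $\phi_\lambda f=f(v_0')\xi$ modulo $p$. Thus $\theta f=f(\gamma_0')\xi$ has the required properties. It is the only map with values in the image $\OO\xi$ of $\phi_\lambda$ such that $\HT\circ\theta=u_t$, so these local definitions glue.
\end{proof}

Here is the factorisation through the Hasse invariant.

\begin{prop}\label{prop:eps}
After enlarging $K$, there are a regular type $t$, a model $C$ of $C_t$ and a map $\varepsilon\colon p_2^*\mc L^q\to p_1^*\mc L$ over $C_1$ such that
\[
\varepsilon\cdot p_2^*\Ha=\delta\qquad\text{and}\qquad p_1^*\Ha\cdot\varepsilon=\delta^q .
\]
\end{prop}

\begin{proof}
We trivialise the line bundles locally and write $h_1,h_2$ for local lifts of $p_1^*\Ha$ and $p_2^*\Ha$. Start with any regular type $t_0$ and any model. Modulo $p$, on the open set where $\delta$ is invertible, $h_2$ is invertible by Proposition~\ref{prop:key}(2), and $h_1=\delta^{q-1}h_2$ by Lemma~\ref{lem:diag}. So there is an integer $a\ge1$ such that, everywhere locally,
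\begin{equation}\label{eq:null}
\delta^a\in(p,h_2),\qquad\delta^a(h_1-\delta^{q-1}h_2)\in(p).
\end{equation}
Take a point with values in a discrete valuation ring, with valuation $w$ normalised by $w(p)=1$. If $w(\delta)\le1/(2a)$, then \eqref{eq:null} gives
\[
w(h_2)\le a\,w(\delta)\le\tfrac12,\qquad w(h_1-\delta^{q-1}h_2)\ge\tfrac12,\qquad\text{hence}\quad w(h_1)\ge w(h_2).
\]

Put $t=2at_0$. An isogeny of type $t$ is a chain $A_0\to\dots\to A_{2a}$ of isogenies of type $t_0$, and its $\delta$ is the product $\delta_1\cdots\delta_{2a}$ of theirs. If $w(\delta)\le1/(2a)$, the above applies to each step, so that $w(\Ha(A_{2a}))\le w(\Ha(A_i))\le a\,w(\delta_i)$ for $1\le i\le2a$. Adding these inequalities and composing the congruences, we get for the type $t$:
\begin{equation}\label{eq:val}
w(\delta)\le\tfrac1{2a}\quad\Longrightarrow\quad 2w(h_2)\le w(\delta)\ \text{ and }\ w(h_1-\delta^{q-1}h_2)\ge\tfrac12 .
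\end{equation}

Enlarge $K$ until $w(\varpi^2)\le1/(2a)$, and let $C$ be the normalised blow-up of a model of $C_t$ along the ideal $(\delta,\varpi^2)$. It is covered by the open set where $\delta\mid\varpi^2$ and the open set where $\varpi^2\mid\delta$. Along the special fibre of the first, \eqref{eq:val} and normality give $h_2^2\mid\delta$ and $h_1\equiv\delta^{q-1}h_2\bmod\varpi$. There we put $\varepsilon=\delta/h_2$; since $h_2^2\mid\delta$, its class modulo $p$ does not depend on the lift $h_2$. On the second open set we put $\varepsilon=0$. On the intersection $\varpi^2$ divides $(\delta/h_2)^2$, so by normality the two definitions agree modulo $\varpi$. The required identities are clear on both open sets.
\end{proof}

\section{Hida theory}\label{sec:hida}

The assertions of the theorem can be checked after the finite free extension of $\OO_K$ made in Proposition~\ref{prop:eps}. We fix $K$, $t$ and $C$ as in that proposition, and we write $U$ for $\TT_t$ or $\UU_t$, according to the module.

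An $\OO_K[U]$-module $E$ is \emph{locally finite} if it is a union of submodules of finite cardinality. This property is stable under subquotients, extensions and direct limits. If $E$ is locally finite, or of finite type over $\OO_K$, then $e_G=\lim U^{j!}$ exists on $E$, and the functor $E\mapsto E^\ord=e_GE$ is exact.

\begin{lemma}\label{lem:shift}
Let $a\colon E\to E'$ and $b\colon E'\to E$ be $k$-linear maps between $k[U]$-modules, with $ba=U$ and $ab=U$. Then $a$ commutes with $U$. If $E$ is locally finite, so is $E'$, and $a$ induces an isomorphism $E^\ord\cong E'^{\,\ord}$.
\end{lemma}

\begin{proof}
We have $aU=aba=Ua$, and $U$ kills the kernel and the cokernel of $a$.
\end{proof}

\begin{prop}\label{prop:modp}
Let $\lambda$ be positive. Then
\[
\HH^i(Y_1,\Omega\otimes\omega^\lambda)\longrightarrow\HH^i(S_1,\Omega\otimes\omega^\lambda)\xrightarrow{\ \HT\ }\HH^i(S_1,\Omega\otimes\mc V_\lambda)
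\]
are maps of locally finite $k[U]$-modules, and they are isomorphisms on ordinary parts. These ordinary parts are finite, and they vanish for $i>0$.
\end{prop}

\begin{proof}
Let $E_j=\HH^i(Y_1,\Omega\otimes\omega^\lambda\otimes\mc L^{j(q-1)})$, a finite module. The weight $\lambda'=\lambda-(1,\dots,1)$ is nonnegative, and $U$ acts on $E_j$ as $[\phi_{\lambda'}\otimes\delta^{j(q-1)+1}]$. By Proposition~\ref{prop:eps}, Lemma~\ref{lem:shift} applies to
\[
\Ha\colon E_j\to E_{j+1}\qquad\text{and}\qquad[\phi_{\lambda'}\otimes\delta^{j(q-1)}\otimes\varepsilon]\colon E_{j+1}\to E_j .
\]
Since $S_1$ is the locus where $\Ha$ is invertible, $\varinjlim E_j=\HH^i(S_1,\Omega\otimes\omega^\lambda)$, compatibly with $U$. This deals with the first map and gives the finiteness. The vanishing follows from \eqref{eq:serre}.

Let now $E'_l=\HH^i(S_1,\Omega\otimes\mc V_{\lambda,l})$. By Proposition~\ref{prop:theta}, Lemma~\ref{lem:shift} applies to $\HT\colon\HH^i(S_1,\Omega\otimes\omega^\lambda)\to E'_1$ with $b=[\theta]$, and to $E'_l\to E'_{l+1}$ with $b=[u_t]$. We conclude by passing to the limit over $l$.
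\end{proof}

\begin{prop}\label{prop:free}
The module $\tV$ is locally finite, and the Pontryagin dual $\mc M$ of $\tV^\ord$ is finite projective over $\tL$.
\end{prop}

\begin{proof}
We use \eqref{eq:twist}, which only twists the action of $\tL$ by an automorphism. For $Q$ of finite length put $E^i(Q)=\HH^i(S,\Omega\otimes\mc V_Q)$. If $Q$ is simple, then $\mc V_Q=\mc V_\lambda$ for a positive $\lambda$. By Proposition~\ref{prop:modp} and induction on the length, $E^i(Q)$ is locally finite for every $Q$, the module $E^0(Q)^\ord$ is finite, and $E^1(Q)^\ord=0$. In particular $Q\mapsto E^0(Q)^\ord$ is exact.

We have $E^0(Q)=\Hom_{\tL}(Q,\tV)$. So $\tV$ is locally finite, and the dual of $E^0(Q)^\ord$ is $\mc M\otimes_{\tL}Q$. By Nakayama's lemma for compact modules, $\mc M$ is of finite type. The ring $\tL$ is a product of copies of the local ring $\tL^\circ$, indexed by the characters $\chi$ of $\Delta$. Choose a minimal surjection $(\tL^\circ)^r\to\mc M_\chi$. As $\mc M\otimes-$ is exact on modules of finite length, the two sides have the same length modulo every power of the maximal ideal. So the surjection is bijective.
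\end{proof}

\begin{rmk}\label{rmk:indep}
The projector does not depend on our choice of $t$. If $t'$ and $t''$ are regular, then $jt'-t''$ is a type for large $j$, once we add the type of a multiplication by a power of $p$; the latter acts invertibly. By Lemma~\ref{lem:mult}, each of $\UU_{t'}$ and $\UU_{t''}$ divides a power of the other. So every regular $\UU_{t'}$ is bijective on the finite modules $E^0(Q)^\ord$ and locally nilpotent on $(1-e_G)\tV$, whence $e_G=\lim\UU_{t'}^{j!}$. The same argument applies to the $\TT_{t'}$ modulo $p$ in very regular weight. In particular $e_G$ is also the projector attached to the product of the standard operators at $p$, as in \cite{BR21}.
\end{rmk}

\begin{teo}
The theorem of the introduction holds.
\end{teo}

\begin{proof}
Parts (1) and (2) follow from Proposition~\ref{prop:free} by extension of scalars. We identify Pontryagin duality with $\Hom_{\OO_K}(-,K/\OO_K)$. As $\mc M$ is finite projective, we have Hecke equivariant isomorphisms
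\[
\mc S\otimes\Lambda/\mc P_\kappa=\Hom_{\OO_K}(\mc M\otimes_{\tL,\kappa}\OO_K,\OO_K)=\varprojlim_m\tV^\ord[\kappa][\varpi^m]=\varprojlim_m\varinjlim_lV_{m,l}^{\mr{cusp},\ord}[\kappa].
\]
Call this module $V_\kappa^\ord$. It is finite free over $\OO_K$, and its reduction modulo $\varpi$ is $\tV^\ord[\kappa][\varpi]=\HH^0(S_1,\Omega\otimes\mc V_\lambda)^\ord$.

Let $\kappa$ be very regular. The reduction modulo $\varpi$ of $\HH^1(Y,\Omega\otimes\omega^\lambda)^\ord$ injects into $\HH^1(Y_1,\Omega\otimes\omega^\lambda)^\ord=0$, so this module is zero by Nakayama's lemma. Therefore
\[
\mr S_\kappa(\mc H,\OO_K)^\ord/\varpi=\HH^0(Y_1,\Omega\otimes\omega^\lambda)^\ord .
\]
Thus $e_G\circ\HT\colon\mr S_\kappa(\mc H,\OO_K)^\ord\to V_\kappa^\ord$ is a map of finite free modules whose reduction is the isomorphism of Proposition~\ref{prop:modp}. It is an isomorphism, and it commutes with the Hecke operators away from $p$.

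It remains to identify this map with the ordinary $p$-stabilisation. Let $\Sigma$ be the set of generic points $(A,\gamma)$ whose flags modulo $p$ extend to a self-dual complete flag of $A[p]$, that is, to an Iwahori structure. Such an extension is unique. By \eqref{eq:plucker}, formula \eqref{eq:U} restricts on $\Sigma$ to the usual formula for the Iwahori double coset operator. Hence evaluation on $\Sigma$ is equivariant for all the $\UU_{t'}$, both on the space $\mr S_\kappa(\mc H\cdot\mr{Iw},K)$ of classical cusp forms of Iwahori level and on $V_\kappa^\ord[1/p]$.

Evaluation is injective on the first space, because $\Sigma$ has a point above the generic point of each component of the Shimura variety of Iwahori level. Indeed, if $d>0$ these components correspond to those of $X_K$ by strong approximation, $S_1$ is dense in $Y_1$ \cite{Wed99}, and the self-dual slope filtration can be refined to a self-dual flag. If $d=0$ each $A[\pp^\infty]$ is isoclinic, and all Iwahori structures occur.

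It is also injective on the second space. As $t$ is regular, the maps $p^{-s(r)}\wedge^r\phi$ have rank one modulo $p$, and their images define a flag which is self-dual because $\phi$ is a similitude. So all the points on the right of \eqref{eq:U} lie in $\Sigma$, and a function which vanishes on $\Sigma$ is killed by $\UU_t$.

Finally, for $f\in\mr S_\kappa(\mc H,\OO_K)^\ord$, the restriction of $e_G\HT(f)$ to $\Sigma$ is the limit of the restrictions of the $\UU_t^{j!}f$, which lie in the finite dimensional space $\mr S_\kappa(\mc H\cdot\mr{Iw},K)$. So $V_\kappa^\ord[1/p]$ is a Hecke submodule of this space, and our isomorphism is $f\mapsto\lim\UU_t^{j!}f$.
\end{proof}

\begin{rmk}\label{rmk:dual}
The Pontryagin dual of the discrete group $\tV^\ord\otimes_{\tL}\Lambda$ is $\Hom_{\tL}(\Lambda,\mc M)$. By Proposition~\ref{prop:free} it is a finite sum of copies of $\Hom_{\tL^\circ}(\Lambda^\circ,\tL^\circ)$, so its structure no longer involves the Shimura variety. It coincides with our $\mc M\otimes_{\tL}\Lambda$ whenever $\Lambda=\tL$. For the character variety of Schneider and Teitelbaum, which is a typical factor of the weight space, this equality is a question studied by Ardakov and Berger \cite{AB23}; it is conjectured to hold \cite{BSS26}. Dualising first makes the theorem independent of this question.
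\end{rmk}

\end{document}
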